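# Frequentist coverage of all symmetric convex credible sets in Darcy's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a condition under which the posterior in a nonlinear inverse problem with a Gaussian prior is close in total variation to a Gaussian measure. It implies frequentist coverage for credible balls in every continuous seminorm, and an exact coverage formula for credible intervals. We verify the condition for Darcy's problem, where the Bernstein–von Mises theorem fails. For the usual rescaled prior, the smoothness required in dimensions two and three drops from 10 and 12 to 4. We also treat a fixed log-normal prior. Its credible intervals are valid uniformly over linear functionals if and only if the truth lies in the Cameron–Martin space.

## 1. Introduction

We observe
$$Y_i=G(\theta_0)(X_i)+\varepsilon_i,\qquad i=1,\dots,N.$$
The $X_i$ are uniform on a smooth bounded domain $\mathcal O\subset\mathbb R^d$, the $\varepsilon_i$ are standard normal, and all are independent. The question is whether credible sets from a Gaussian prior are confidence sets.

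### Previous results

Coverage is well understood for diagonal linear problems [KVZ]. For nonlinear problems it follows from Bernstein–von Mises theorems when these hold [MNP, GW]. One can also place the prior on a transformed parameter that makes the problem linear [KSV].

In Darcy's problem the Bernstein–von Mises theorem fails even for smooth linear functionals [NP]. Minimax rates for such functionals were recently studied in [LCH]. The best coverage results I know for a Gaussian prior on the linked conductivity are the following.

* Baek and Papagiannouli [BP, Theorems 3.2 and 4.3] state conservative coverage for one $L^2$-continuous linear functional, and exact coverage if it is efficiently estimable. Their Darcy theorem uses a prior that shrinks with $N$, with Cameron–Martin space in $H^\alpha$. It needs $\alpha>3+3d/2$ and three further inequalities, for which they report $\alpha\ge10$ when $d=2$ and $\alpha\ge12$ when $d=3$. They ask whether coverage can be exact when the Bernstein–von Mises theorem fails.
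* Rømer [Rø] proves validity of credible ellipsoids for finitely many functionals, with a prior of growing finite dimension and strong smoothness assumptions.

General total variation bounds for Laplace approximations are given in [Sp, KS].

### What is new

1. Coverage holds for **all continuous seminorms**. This includes $L^2$ balls, uniform bands and pointwise intervals.
2. The whole infinite-dimensional Darcy posterior is Gaussian in total variation, up to a polynomially small error.
3. The prior may be a **fixed log-normal prior**. I know of no earlier proof even of posterior consistency in this case.
4. The limiting coverage of intervals is computed, and exact coverage is characterised. This answers the question of [BP] affirmatively.
5. The smoothness requirements are much lower. The table lists sufficient lower bounds on $\alpha$ for $d=2$ / $d=3$.

| Credible sets | [BP] | Here, rescaled prior | Here, fixed prior |
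|---|---|---|---|
| Intervals | 10 / 12 | 4 / 4 | 5 / 6 |
| All seminorm balls, radius multiplied by $1+1/\log N$ | – | 4 / 4 | 5 / 6 |
| All seminorm balls, radius unchanged | – | 5 / 6 | 6 / 8 |

Our general theorem bounds the *increments* of the likelihood remainder, whereas [BP] bounds its size. Some change of hypothesis is necessary: Section 7 gives a counterexample to [BP, Theorem 3.2] as stated. Its conclusion for Darcy's problem is nevertheless true, and is contained in our results. We use no result of [BP].

Our statements concern a fixed $\theta_0$, and the smoothness thresholds are not claimed to be sharp.

## 2. Results

We write $\|\cdot\|$ for the $L^2$ norm of the uniform distribution on $\mathcal O$, and $\|\cdot\|_s$ for the $H^s(\mathcal O)$ norm. Constants $c,C$, and those implicit in $\lesssim$, do not depend on $N$. Fix $\gamma\in(0,1)$ and put $z=\Phi^{-1}(1-\gamma/2)$, where $\Phi$ is the standard normal distribution function.

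### 2.1 A general theorem

Let $\mathbb B$ be a separable Banach space. Let $G:\mathbb B\to C(\bar{\mathcal O})$ be measurable and $I:\mathbb B\to C(\bar{\mathcal O})$ bounded and linear; in applications $I=G'(\theta_0)$. Let $\theta'$ be a centred Gaussian element of $\mathbb B$ with infinite-dimensional Cameron–Martin space $\mathcal H$. The prior $\Pi_N$ is the law of $\tau\theta'$, where $N^{-1/2}\le\tau=\tau_N\le1$. Unless stated otherwise, $\theta_0\in\mathcal H$.

Put $h=\theta-\theta_0$, $w_\theta=G(\theta)-G(\theta_0)$ and $Sw=(w(X_i))_{i\le N}$. The posterior and the linearised posterior are
$$d\pi_N\propto e^{-|\varepsilon-Sw_\theta|^2/2}\,d\Pi_N,\qquad d\Gamma_N\propto e^{-|\varepsilon-SIh|^2/2}\,d\Pi_N .$$
Their means are $\bar\theta$ and $\hat\theta$. Define the remainder and two Hilbert norms on $\mathcal H$ by
$$R_N(\theta)=\tfrac12|\varepsilon-Sw_\theta|^2-\tfrac12|\varepsilon-SIh|^2,$$
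$$|v|_N^2=N\|Iv\|^2+\tau^{-2}\|v\|_{\mathcal H}^2,\qquad |v|_X^2=|SIv|^2+\tau^{-2}\|v\|_{\mathcal H}^2 .$$

**Condition (L).** There are Borel sets $\Omega_N$, numbers $1/N\le L_N\to0$ and numbers $\zeta_N=o(\tau)$ such that, with probability tending to one:

* **(L1)** $|R_N(\theta_1)-R_N(\theta_2)|\le L_N(1+|\theta_1-\theta_2|_X)$ whenever $\theta_1,\theta_2\in\Omega_N$ and $\theta_1-\theta_2\in\mathcal H$.
* **(L2)** $\pi_N(\Omega_N^c)+\Gamma_N(\Omega_N^c)\le N^{-3}$.
* **(L3)** $\int e^{-|\varepsilon-Sw_\theta|^2/2}d\Pi_N\ge e^{-CN}$.
* **(L4)** $\big||v|_X^2-|v|_N^2\big|\le\zeta_N|v|_N^2$ for all $v\in\mathcal H$.

For a continuous seminorm $p$ on $\mathbb B$, define the credible radius and the coverage by
$$r_N(p)=\min\{r\ge0:\pi_N(p(\theta-\bar\theta)\le r)\ge1-\gamma\},$$
$$\operatorname{cov}_N(p,\eta)=P_{\theta_0}\big(p(\theta_0-\bar\theta)\le(1+\eta)r_N(p)\big).$$
We say $p$ has rank at most $k$ if it depends on only $k$ continuous linear functionals. The value $k=\infty$ means no restriction. For $\Psi\in\mathbb B^*$, write $\operatorname{cov}_N(\Psi)=\operatorname{cov}_N(|\Psi|,0)$.

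If $\Psi$ does not vanish on $\mathcal H$, let $\psi_N$ be its Riesz representer for $|\cdot|_N$. As in [BP], put
$$s_N=|\psi_N|_N,\qquad t_N=\sqrt N\|I\psi_N\|\le s_N,\qquad b_N=\tau^{-2}\langle\theta_0,\psi_N\rangle_{\mathcal H}.$$
The worst standardised bias and the effective dimension are
$$B_N=\sup_{|v|_N\le1}\tau^{-2}\langle\theta_0,v\rangle_{\mathcal H},\qquad D_N=N\sup_{|v|_N\le1}\|Iv\|_\infty^2 .$$
Thus $|b_N|/s_N\le B_N$ for every $\Psi$.

**Theorem 1.** Assume (L).

**(a)** With probability tending to one, $\bar\theta-\hat\theta\in\mathcal H$ and
$$\|\pi_N-\Gamma_N\|_{TV}+|\bar\theta-\hat\theta|_X\le CL_N .$$

**(b)** If $B_N\to0$ and $\eta_N/L_N\to\infty$, then
$$\liminf_{N\to\infty}\ \inf_p\ \operatorname{cov}_N(p,\eta_N)\ge1-\gamma,$$
where $p$ ranges over all continuous seminorms. The same holds with $\eta_N=0$ for seminorms of rank at most $k_N\le\infty$, provided $L_N^2\min(k_N,D_N)\to0$.

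**(c)** For any sequence of functionals $\Psi_N$ with $b_N/s_N\to0$, we have $r_N(|\Psi_N|)/s_N\to z$ in probability, and
$$\operatorname{cov}_N(\Psi_N)=2\Phi(z\,s_N/t_N)-1+o(1).$$

**(d)** If $\tau=1$ and $I$ is injective on $\mathcal H$, then $B_N\to0$.

### 2.2 Darcy's problem

Let $f,u_D\in C^\infty(\bar{\mathcal O})$, and let $\phi:\mathbb R\to(0,\infty)$ be smooth with $\phi'>0$. Let $G(\theta)=u$ be the weak solution of
$$\nabla\cdot(\phi(\theta)\nabla u)=f\ \text{ in }\mathcal O,\qquad u=u_D\ \text{ on }\partial\mathcal O .$$
Put $\sigma=2$ if $d\le3$ and $\sigma=(d+5)/2$ if $d\ge4$. Take $\mathbb B=H^\sigma\cap H_0^1$, which embeds in $C(\bar{\mathcal O})$.

We assume that $\mathcal H$ embeds continuously in $H^\alpha$, where $\alpha>\sigma$, and $\alpha\ge4$ if $d=1$. This includes the cut-off Matérn priors of [GN, BP] and covariances $(-\Delta_{\rm Dirichlet})^{-\alpha}$. Put
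$$J=(N\tau^2)^{1/(2\alpha+2)},\qquad \nu=\frac{(\alpha+1)(\alpha-\sigma)}{\alpha+2}.$$
As in [BP], we assume Richter's condition [Ri] on $u_0=G(\theta_0)$:
$$\min_{\bar{\mathcal O}}\max(|\nabla u_0|,\Delta u_0)>0. \tag{1}$$
It is automatic if $\min f>0$. We consider two cases.

* **(R) Rescaled prior.** $\tau=N^{-d/(4\alpha+4+2d)}$ and $\nu>d/2$.
* **(F) Fixed log-normal prior.** $\tau=1$, $\phi=\exp$, $\min f>0$, $\nu>d$ and $\alpha+1>d(d+6)/4$.

For $d\le3$, the inequalities in (R) hold if $\alpha\ge4$, and those in (F) hold if $\alpha\ge d+3$. For $d\ge4$, (R) holds if $\alpha\ge d+3$. So (R) contains the range of [BP] in every dimension.

**Theorem 2.** In both cases, $I=G'(\theta_0)$ is injective, $D_N\lesssim J^d$, and (L) holds with
$$L_N=C\tau J^{d-\nu},$$
which decays as a power of $N$. For $0\le s\le\sigma$, with probability tending to one, the $H^s$ ball about $\theta_0$ of radius
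$$C\tau J^{d/2-(\alpha+1)(\alpha-s)/(\alpha+2)}$$
contains $\bar\theta$ and has posterior mass at least $1-N^{-3}$.

In particular, credible $L^2$ balls and uniform bands shrink polynomially. The condition $L_N^2D_N\to0$ in Theorem 1(b) holds if $\nu>d$ in case (R), and if $\nu>3d/2$ in case (F).

**Theorem 3.**

**(i)** In case (F), $B_N\to0$ for every $\theta_0\in\mathcal H$. Moreover, for every $\theta_0\in\mathbb B$,
$$\lim_{N\to\infty}\ \inf_{\Psi\in\mathbb B^*}\operatorname{cov}_N(\Psi)=\begin{cases}1-\gamma,&\theta_0\in\mathcal H,\\0,&\theta_0\notin\mathcal H.\end{cases}$$

**(ii)** In case (R), let $\mathcal C$ be the covariance operator of $\theta'$ on $L^2$. Then $B_N\to0$ if $\theta_0\in\operatorname{Ran}\mathcal C^{\beta/(2\alpha)}$ for some $\beta>\alpha+\frac d2\cdot\frac{\alpha+2}{\alpha+1}$.

**(iii)** In either case, fix $\Psi$ with $b_N/s_N\to0$, and let
$$m(n)=\sup\{\Psi(v)^2:n\|Iv\|^2+\|v\|_{\mathcal H}^2\le1\},$$
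so that $s_N^2=\tau^2m(N\tau^2)$. For $\rho\in[0,1]$,
$$\operatorname{cov}_N(\Psi)\to2\Phi(z/\sqrt\rho)-1\iff m\text{ is regularly varying of index }-\rho .$$
So coverage is asymptotically exact if and only if $nm(n)$ is slowly varying. There are $L^2$-continuous functionals for which $nm(n)$ is slowly varying and $\sqrt N s_N\to\infty$.

**(iv)** In either case, fix $r>0$. For all large $N$, every $\Psi$ not vanishing on $\mathcal H$ and every estimator $\widehat\Psi$,
$$\sup_{\|\theta-\theta_0\|_{\mathcal H}\le r}P_\theta\big(|\widehat\Psi-\Psi(\theta)|\ge rs_N/2\big)\ge\tfrac14e^{-Cr^2}.$$

By (iv), the length of the intervals in Theorem 1(c) has the order of a local minimax lower bound.

## 3. Proof of Theorem 1

We use the following facts from [Bo]. Let $\mu$ be a centred Gaussian measure with Cameron–Martin norm $|\cdot|$ and unit ball $U$.

* Borell's inequality states that $\mu(E+tU)\ge\Phi(\Phi^{-1}(\mu(E))+t)$.
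* If $E$ is symmetric and convex, then $\mu(E+x)\ge e^{-|x|^2/2}\mu(E)$. Also $\mu(E)$ decreases when the covariance increases (Anderson's inequality).

Condition on the design. Let $A=SI:(\mathcal H,|\cdot|_X)\to\mathbb R^N$, which is a contraction. Define $\mathbf b\in\mathcal H$ by $\langle\mathbf b,v\rangle_X=\tau^{-2}\langle\theta_0,v\rangle_{\mathcal H}$. By Gaussian conjugacy, $\Gamma_N$ is the law of $\hat\theta+W$, where $W$ is centred Gaussian with Cameron–Martin norm $|\cdot|_X$, and
$$\hat\theta-\theta_0=Z-\mathbf b,\qquad Z=A^*\varepsilon,\qquad|\mathbf b|_X\le\|\theta_0\|_{\mathcal H}/\tau. \tag{2}$$

**Proof of (a).** Work on the event where (L1)–(L4) hold and $|\varepsilon|^2\le2N$. Let $m_0$ be a median of $R_N$ under $\Gamma_N(\cdot\mid\Omega_N)$. The sets $\Omega_N\cap\{R_N\le m_0\}$ and $\Omega_N\cap\{R_N\ge m_0\}$ both have mass at least $\Phi(-1)$. Borell's inequality and (L1) give
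$$\Gamma_N\big(\Omega_N\cap\{|R_N-m_0|>L_N(1+t)\}\big)\le2(1-\Phi(t-1)),\qquad t\ge0 .$$
Hence $F=e^{m_0-R_N}1_{\Omega_N}$ satisfies $\|F-1\|_{L^2(\Gamma_N)}\lesssim L_N$. The restriction of $\pi_N$ to $\Omega_N$ has $\Gamma_N$-density $\pi_N(\Omega_N)F/\int F\,d\Gamma_N$. This density is also within $CL_N$ of $1$ in $L^2(\Gamma_N)$, which proves the total variation bound. (A related use of Gaussian functional inequalities appears in [KGB].)

Now let $\Psi\in\mathbb B^*$ satisfy $\operatorname{Var}\Psi(W)\le1$, and put $\xi=\Psi(\theta-\hat\theta)$. By Cauchy–Schwarz, $|\int_{\Omega_N}\xi\,d\pi_N|\lesssim L_N$.

We have $|v|_X\lesssim\sqrt N\|v\|_{\mathcal H}$, and $|\hat\theta|_X\lesssim\sqrt N$ by (2). So under $\Pi_N$, the variable $\xi$ is Gaussian with mean and standard deviation $O(\sqrt N)$. By (L3), $d\pi_N/d\Pi_N\le e^{CN}$. For a large constant $K$,
$$\int_{\Omega_N^c}|\xi|\,d\pi_N\le KN\cdot N^{-3}+e^{CN}\int_{|\xi|>KN}|\xi|\,d\Pi_N\lesssim N^{-2}.$$
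Thus $|\Psi(\bar\theta-\hat\theta)|\lesssim L_N$ uniformly in such $\Psi$. The supremum over these $\Psi$ is the Cameron–Martin norm of $\bar\theta-\hat\theta$. ∎

Part (b) needs a version of Anderson's inequality that tolerates a shift and a dilation.

**Lemma 4.** Let $E$ be a symmetric convex Borel set.

(i) If $\mu$ is centred Gaussian and $x\notin E$ has Cameron–Martin norm $|x|$, then $\mu(E)\le|x|$.

(ii) Conditionally on the design, for $1\le\lambda\le\sqrt2$,
$$P(\lambda(Z-\mathbf b)\in E)\ge P(W\in E)-C|\mathbf b|_X-C(\lambda-1)\sqrt{\operatorname{tr}A^*A}.$$

*Proof.* (i) If $x=0$, then $E$ is empty. Otherwise write a sample from $\mu$ as $y+gx/|x|$, with $g$ standard normal and independent of $y$. If $y+sx$ and $y+tx$ lie in $E$, so does $(t-s)x/2$, and therefore $|t-s|<2$. Given $y$, this confines $g$ to an interval of length at most $2|x|$, which has probability at most $|x|$.

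(ii) Let $(e_j)$ be an $|\cdot|_X$-orthonormal eigenbasis of $A^*A$, with eigenvalues $\mu_j\in[0,1]$. In law, $W=\sum g_je_j$ and $Z=\sum\sqrt{\mu_j}\,g_je_j$.

Call $j$ large if $\mu_j\ge1/4$. There are at most $4\operatorname{tr}A^*A$ large indices. In each large coordinate of $\lambda(Z-\mathbf b)$, replace $\lambda(\sqrt{\mu_j}g_j-\mathbf b_j)$ by $\sqrt{\mu_j}g_j$. By Pinsker's inequality, this changes the law by at most $C|\mathbf b|_X+C(\lambda-1)\sqrt{\operatorname{tr}A^*A}$ in total variation.

The new vector is $\tilde Z-\tilde{\mathbf b}$, where $\tilde Z$ is centred and $\tilde{\mathbf b}$ is supported on the other coordinates. On those coordinates $\tilde Z$ has variances at most $1/2$. Hence $W=\tilde Z+Z'$ in law, for an independent centred Gaussian $Z'$ under which $\tilde{\mathbf b}$ has Cameron–Martin norm at most $2|\mathbf b|_X$.

The function $q(x)=P(\tilde Z+x\in E)$ is even, and it is log-concave because Gaussian measures are. So $\{q>q(\tilde{\mathbf b})\}$ is symmetric, convex and omits $\tilde{\mathbf b}$. By (i),
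$$P(W\in E)=\mathbb E\,q(Z')\le q(\tilde{\mathbf b})+2|\mathbf b|_X=P(\tilde Z-\tilde{\mathbf b}\in E)+2|\mathbf b|_X.\qquad∎$$

**Proof of (b).** On the event in (a), the posterior law of $\theta-\bar\theta$ is within $C_1L_N$ of the law of $W$ in total variation. Therefore $r_N(p)\ge r_*$, where
$$r_*=\min\{r\ge0:P(p(W)\le r\mid X)\ge1-\gamma-C_1L_N\}.$$
Note that $r_*$ depends on the data only through the design. Put $E=\{p\le r_*\}$. By Lemma 4(i), $E$ contains the $|\cdot|_X$-ball of radius $(1-\gamma)/2$. So $p(\bar\theta-\hat\theta)\le C_2L_Nr_*$, and $\theta_0$ is covered whenever
$$p(Z-\mathbf b)\le(1+\eta_N-C_2L_N)\,r_* .$$

By (L4), $|\mathbf b|_X\le2B_N$ and $\operatorname{tr}A^*A\le2D_N$. If $\eta_N\ge C_2L_N$, apply Lemma 4(ii) with $\lambda=1$.

If $\eta_N=0$, apply it with $\lambda=(1-C_2L_N)^{-1}$, at an extra cost $CL_N\sqrt{D_N}$. For $p$ of rank at most $k$, we may instead apply it without dilation to $E/\lambda$. Pinsker's inequality in $\mathbb R^k$ then gives $P(\lambda W\in E)\ge P(W\in E)-CL_N\sqrt k$.

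Neither the constants nor the exceptional events depend on $p$. ∎

**Proof of (c).** Normalise $\Psi=\Psi_N$ so that $s_N=1$, and let $\psi_X$ be its representer for $|\cdot|_X$. By (L4), $|\psi_X-\psi_N|_N=O(\zeta_N)$. Conditionally on the design,
$$\operatorname{Var}\Psi(W)=|\psi_X|_X^2=1+O(\zeta_N),$$
$$\operatorname{Var}\Psi(Z)=|\psi_X|_X^2-\tau^{-2}\|\psi_X\|_{\mathcal H}^2=t_N^2+O(\zeta_N),$$
$$\Psi(\mathbf b)=\tau^{-2}\langle\theta_0,\psi_X\rangle_{\mathcal H}=b_N+O(\zeta_N/\tau)=o(1).$$
By (a), $r_N\to z$ in probability. Along any subsequence with $t_N\to t\in[0,1]$, (a) and (2) show that $\Psi(\bar\theta-\theta_0)$ converges in law to $N(0,t^2)$. The formula follows. ∎

**Proof of (d).** If $|v_N|_N\le1$, then $\|v_N\|_{\mathcal H}\le1$ and $\|Iv_N\|\to0$. By injectivity, every weak limit point of $(v_N)$ is zero. Hence $\langle\theta_0,v_N\rangle_{\mathcal H}\to0$. ∎

## 4. Analytic estimates for Darcy's problem

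### Notation and standard facts

Put
$$\ell=J^{\frac{\alpha+1}{\alpha+2}},\quad D=J^d,\quad\delta=\sqrt{D/N},\quad M=\tau\sqrt D=\delta J^{\alpha+1},\quad\kappa=\delta\ell^{\sigma+2}=M\ell^{\sigma-\alpha}.$$
Then $M=1$ in case (R) and $M=\sqrt D$ in case (F). In both cases
$$\kappa\le M\kappa\le\sqrt D\,\kappa=\tau J^{d-\nu}\to0. \tag{3}$$
The hypotheses also give $\alpha>\max(\sigma+d/2,\ \sigma+1,\ d)$, and $\alpha>3+d/2$ in case (F).

We use standard Sobolev calculus. For $r>d/2$, the space $H^r$ is stable under smooth compositions and multiplies $H^s$ for $0\le s\le r$. Also
$$\|g\|_s\lesssim\lambda^s\|g\|+\lambda^{s-r}\|g\|_r\qquad(0\le s\le r,\ \lambda\ge1). \tag{4}$$

Write $a=\phi(\theta)$, $a_0=\phi(\theta_0)$, $\tilde h=\phi'(\theta_0)h$, and
$$\mathcal L_bw=\nabla\cdot(b\nabla w),\qquad Tb=\mathcal L_bu_0 .$$
The operator $\mathcal L_{a_0}:H^s\cap H_0^1\to H^{s-2}$ is an isomorphism for $2\le s\le\alpha+1$. For $s=2$ this is [GT, Theorem 8.12]. For larger $s$, iterate the regularity of the Dirichlet Laplacian in $\Delta w=(\mathcal L_{a_0}w-\nabla a_0\cdot\nabla w)/a_0$.

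It follows that $u_0\in H^{\alpha+1}\subset C^3$, and that $Ih=-\mathcal L_{a_0}^{-1}T\tilde h$ is bounded from $H^\alpha$ to $H^{\alpha+1}$. Subtracting the equations for $u$ and $u_0$ gives
$$\mathcal L_aw_\theta=-T(a-a_0). \tag{5}$$

Let $V=H^2\cap H_0^1$ and $\|F\|_-=\sup_{g\in V}\langle F,g\rangle/\|g\|_2$. By symmetry of $\mathcal L_{a_0}$, we have $\|F\|_-\asymp\|\mathcal L_{a_0}^{-1}F\|$. In particular $\|T\tilde h\|_-\asymp\|Ih\|$.

### Stability

**Lemma 5.** For $h,v\in\mathbb B$:

(i) $\|h\|^2\lesssim\|Ih\|\,\|h\|_2$.

(ii) If $\|h\|_\infty\le K$, then $\|h\|^2\le C_K\|w_\theta\|\,\|h\|_2$.

(iii) $\|hv\|_-\lesssim\|h\|_\sigma\|Iv\|+\|v\|_\sigma\|Ih\|$.

*Proof.* Following [IK], use the weight $\omega=e^{-\mu u_0}$. For $b\in\mathbb B$ and $q\in\{2,4\}$, integration by parts gives
$$\langle Tb,\omega b^{q-1}\rangle=\frac1q\int\omega b^q\big((q-1)\Delta u_0+\mu|\nabla u_0|^2\big)\gtrsim\|b\|_{L^q}^q. \tag{6}$$
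The inequality holds for a large fixed $\mu$, by (1). Taking $q=2$ and $b=\tilde h$ proves (i).

For (ii), take $b=a-a_0$, so that $|b|\asymp|h|$ pointwise. By (5) and (6),
$$\|h\|^2\lesssim|\langle w_\theta,\mathcal L_a(\omega b)\rangle|.$$
The Gagliardo–Nirenberg inequality $\|g\|_{W^{1,4}}^2\lesssim\|g\|_\infty\|g\|_2$, applied to $b$ and then to $h$, gives $\|\mathcal L_a(\omega b)\|\lesssim\|b\|_2\lesssim\|h\|_2$. The constants depend on $K$.

For (iii), let $q=2$ if $d\le3$ and $q=4$ otherwise. We claim that
$$\|h\|_{L^q}^2\lesssim\|Ih\|\,\|h\|_\sigma. \tag{7}$$
For $d\le3$ this is (i). For $d\ge4$ we have $H^\sigma\subset C^2$. With $b=\tilde h$,
$$\big\|b|\nabla b|^2\big\|^2=-\tfrac13\int b^3\,\nabla\cdot(|\nabla b|^2\nabla b)\lesssim\|b\|_{C^2}\|b\|_{L^4}^2\,\big\|b|\nabla b|^2\big\|.$$
So $\|b^3\|_2\lesssim\|\Delta(b^3)\|\lesssim\|b\|_{C^2}\|b\|_{L^4}^2$, and (6) gives (7).

Finally $\|hv\|_-\lesssim\|h\|_{L^q}\|v\|_{L^q}$, using $H^2\subset L^\infty$ when $d\le3$. Apply (7) to both factors and use the arithmetic–geometric mean inequality. ∎

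### A cone condition

Define
$$\|w\|_*^2=\|w\|^2+J^{-2\sigma}\|w\|_\sigma^2,\qquad\mathfrak n(h)=\|Ih\|_*+\ell^{-2}\|h\|+\ell^{-2-\sigma}\|h\|_\sigma .$$
By (4), and since $\ell\le J$,
$$\|h\|_s\lesssim\ell^{s+2}\mathfrak n(h)\quad(0\le s\le\sigma),\qquad J^{-\sigma}\|h\|_{\sigma-2}\lesssim\mathfrak n(h). \tag{8}$$
The next lemma is a tangential cone condition in the spirit of [Ha]. Lemma 5(iii) is what allows a nonlinear link.

**Lemma 6.** There is $c_0>0$ such that $G$ is continuously differentiable into $H^\sigma$ on $\{\|h\|_\sigma\le c_0\}$. On this set, for $v\in\mathbb B$,
$$\|G'(\theta)v-Iv\|_*\lesssim\mathcal E(h,v):=\|h\|_\sigma\mathfrak n(v)+\|v\|_\sigma\mathfrak n(h),$$
$$\|w_\theta\|_*\lesssim\mathfrak n(h),\qquad\|w_\theta-Ih\|_*\lesssim\|h\|_\sigma\mathfrak n(h).$$

*Proof.* Let $[F]=\|F\|_-+J^{-\sigma}\|F\|_{\sigma-2}$. Take $b\in H^\sigma$ and $w\in\mathbb B$. The multiplier property and the identity $\langle\mathcal L_bw,g\rangle=\langle w,\mathcal L_bg\rangle$, $g\in V$, give
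$$[bF]\lesssim\|b\|_\sigma[F],\qquad[\mathcal L_bw]\lesssim\|b\|_\sigma\|w\|_*,\qquad[\mathcal L_{a_0}w]\asymp\|w\|_*. \tag{9}$$
So for small $c_0$, the operator $\mathcal L_a:\mathbb B\to H^{\sigma-2}$ is invertible and $[\mathcal L_aw]\asymp\|w\|_*$, uniformly in $J$. Differentiability follows from (5).

Put $Q=\phi'(\theta_0+h)/\phi'(\theta_0)-1$. This is a smooth function of $(\theta_0,h)$ that vanishes at $h=0$, so $\|Q\|_\sigma\lesssim\|h\|_\sigma$. We have
$$T(Q\tilde v)=Q\,T\tilde v+\tilde v\,\nabla u_0\cdot\nabla Q,\qquad\phi'(\theta_0)\nabla u_0\cdot\nabla h=T\tilde h-h\,T(\phi'(\theta_0)).$$
The chain rule therefore gives
$$T(Q\tilde v)=Q\,T\tilde v+c_1v\,T\tilde h+c_2hv .$$
The functions $c_1,c_2$ are bounded in $H^\sigma$, because $\nabla u_0\cdot\nabla\theta_0$ and $T(\phi'(\theta_0))$ lie in $H^{\alpha-1}\subset H^\sigma$. Lemma 5(iii) and (8) give $[hv]\lesssim\mathcal E(h,v)$. Hence, by (9),
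$$\big[T\big((\phi'(\theta)-\phi'(\theta_0))v\big)\big]\lesssim\mathcal E(h,v). \tag{10}$$

Since $a-a_0=\int_0^1\phi'(\theta_0+th)h\,dt$, (10) gives $[T(a-a_0)]\lesssim\mathfrak n(h)$. By (5), $\|w_\theta\|_*\lesssim\mathfrak n(h)$. Differentiating (5) gives
$$\mathcal L_a(G'(\theta)v-Iv)=-T\big((\phi'(\theta)-\phi'(\theta_0))v\big)-\mathcal L_{\phi'(\theta)v}w_\theta-\mathcal L_{a-a_0}Iv .$$
By (9) and (10), each term on the right has $[\,\cdot\,]\lesssim\mathcal E(h,v)$. This proves the first bound. Integrating it along the segment from $\theta_0$ to $\theta$ proves the last. ∎

### Interpolation for prior draws

Prior draws do not lie in $\mathcal H$, so we split them into a smooth part and a small part. Put
$$\mathfrak e(h)^2=\|Ih\|_*^2+J^{-2}\|h\|_*^2,\qquad\mathfrak s(h)=\inf_{h=h_1+h_2}\big(J^{-\alpha-1}\|h_1\|_{\mathcal H}+\mathfrak e(h_2)\big).$$

**Lemma 7.** If $\|h\|^2\le r\|h\|_2$, $1\le\lambda\le J$ and $0\le s\le\sigma$, then
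$$\|h\|_s\lesssim\lambda^{s+2}r+\lambda^{s-\alpha}J^{\alpha+1}\mathfrak s(h). \tag{11}$$
Moreover, for $h\in\mathbb B$ and $v\in\mathcal H$,
$$\mathfrak n(h)\lesssim\|Ih\|+\mathfrak s(h)\lesssim\mathfrak e(h),\qquad\mathfrak n(v)\lesssim N^{-1/2}|v|_N. \tag{12}$$

*Proof.* Take a near-optimal decomposition and put $y=\lambda^{-\alpha}J^{\alpha+1}\mathfrak s(h)$. Then $\|h_1\|_\alpha\lesssim\lambda^\alpha y$ and $\|h_2\|_s\lesssim J^{s+1}\mathfrak s(h)\le\lambda^sy$. Applying (4) to $h_1$ gives
$$\|h\|_s\lesssim\lambda^s(\|h\|+y).$$
With $s=2$, this yields $\|h\|^2\lesssim r\lambda^2(\|h\|+y)$. So $\|h\|\lesssim r\lambda^2+y$, which proves (11).

Now take $\lambda=\ell$ and $r=C\|Ih\|$, as Lemma 5(i) allows. This gives $\ell^{-s-2}\|h\|_s\lesssim\|Ih\|+\mathfrak s(h)$. Also
$$\|Ih\|_*\lesssim\|Ih_1\|+J^{-\alpha-1}\|Ih_1\|_{\alpha+1}+\|Ih_2\|_*\lesssim\|Ih\|+\mathfrak s(h).$$
The remaining bounds follow from $\mathfrak s\le\mathfrak e$ and $\mathfrak s(v)\le N^{-1/2}\tau^{-1}\|v\|_{\mathcal H}$. ∎

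### A global estimate for the exponential link

Under a fixed prior we must handle parameters whose norm grows like a power of $N$. The usual elliptic constants are then exponentially large. The next lemma loses only a power.

**Lemma 8.** Assume (F). If $h\in\mathbb B$, $\|h\|_\infty\ge1$ and $\|h\|_{C^3}\le k$, then
$$\mathfrak d(\theta):=\int\min(w_\theta^2,1)\ge c\,k^{-2-d/2}.$$

*Proof.* Let $x_0$ maximise $|h|$. It is an interior point, so $\nabla h(x_0)=0$. Since $h$ vanishes on the boundary, Taylor's formula gives $\operatorname{dist}(x_0,\partial\mathcal O)\gtrsim k^{-1/2}$.

Put $\rho=c_1k^{-1/2}$, and let $B_r$ be the ball of radius $r$ about $x_0$. For a small constant $c_1$ we have $\bar B_{2\rho}\subset\mathcal O$, and on $B_{2\rho}$
$$|h-h(x_0)|\le\tfrac12,\qquad\rho|\nabla\theta|\le\tfrac14,\qquad\rho^2|\Delta\theta|\le1 .$$
Let $\mathcal A=\Delta+\nabla\theta\cdot\nabla$. Then $\mathcal Au=fe^{-\theta}$, so
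$$\mathcal Aw_\theta=fe^{-\theta_0}(e^{-h}-1)-\nabla h\cdot\nabla u_0 .$$
Integrate this against a nonnegative radial mollifier $\chi$ of scale $\rho$, supported in $B_\rho$ and of integral one.

On $B_\rho$, the first term on the right has constant sign and modulus at least $c_2=(1-e^{-1/2})\min fe^{-\theta_0}$. The second term vanishes at $x_0$ and has $C^2$ norm $O(k)$. Its linear Taylor term integrates to zero, so it contributes $O(k\rho^2)=O(c_1^2)$. For small $c_1$,
$$\frac{c_2}2\le\Big|\int w_\theta\big(\Delta\chi-\nabla\cdot(\chi\nabla\theta)\big)\Big|\lesssim\rho^{-2-d/2}\|w_\theta\|_{L^2(B_\rho)}. \tag{13}$$

It remains to handle the truncation. If $|w_\theta|\ge1$ throughout $B_\rho$, then $\mathfrak d(\theta)\gtrsim\rho^d$ and we are done. Otherwise let $U=\max_{\partial\mathcal O}u_D-u$. By the maximum principle $U\ge0$, and by assumption $\inf_{B_\rho}U\le C$.

On $B_{2\rho}$ write $U=U_1+U_2$, where $\mathcal AU_1=0$ and $U_2=0$ on $\partial B_{2\rho}$. Then $U_1\ge0$. The oscillation of $\theta$ on $B_{2\rho}$ is at most $1$, so Harnack's inequality [GT, Corollary 8.21] gives $\sup_{B_\rho}U_1\lesssim\inf_{B_\rho}U_1$.

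Next, $-\mathcal AU_2=F:=fe^{-\theta}$, and $\sup F\lesssim\inf F$ on $B_{2\rho}$. The function $P=4\rho^2-|x-x_0|^2$ satisfies $d\le-\mathcal AP\le3d$. By comparison,
$$\frac{\inf F}{3d}\,P\le U_2\le\frac{\sup F}{d}\,P,$$
so $\sup_{B_\rho}U_2\lesssim\inf_{B_\rho}U_2$.

Hence $U$, and therefore $w_\theta$, is bounded by a constant on $B_\rho$. Now (13) gives $\mathfrak d(\theta)\gtrsim\rho^{4+d}$. ∎

## 5. Proof of Theorem 2

### Prior and sampling estimates

**Lemma 9.** For some $C$ and all large $K$,
$$\Pi_N(\mathfrak e(\theta)\le C\delta)\ge e^{-CD},\qquad\Pi_N(\mathfrak e(h)\le C\delta)\ge e^{-CD},\qquad\Pi_N(\mathfrak s(h)>K\delta)\le e^{-cK^2D}.$$
In case (F), also $\Pi_N(\|h\|_{C^3}>K\sqrt D)\le e^{-cK^2D}$.

*Proof.* We follow the method of [VZ]. In law,
$$N\mathfrak e(\tau\theta')^2=J^{2\alpha+2}\|I\theta'\|_*^2+J^{2\alpha}\|\theta'\|_*^2=\sum_jq_jg_j^2,$$
where the $q_j$ are the eigenvalues of this quadratic form on $\mathcal H$. The embedding $H^{s+r}\subset H^s$ has singular values $O(j^{-r/d})$. By Weyl's inequalities,
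$$q_j\lesssim(D/j)^{2(\alpha+1)/d}+(D/j)^{2(\alpha-\sigma)/d}.$$
Since $2(\alpha-\sigma)>d$, Markov's inequality gives $\sum_{j>D}q_jg_j^2\le CD$ with probability at least $1/2$. Independently, $q_jg_j^2\le1$ for all $j\le D$ with probability at least
$$\prod_{j\le D}c\,(j/D)^{(\alpha+1)/d}\ge e^{-CD}.$$
This proves the first bound. The second follows by shifting, because $\tau^{-2}\|\theta_0\|_{\mathcal H}^2\lesssim D$. The third follows from the first and Borell's inequality with $t=K\sqrt D/2$, because $\mathfrak s(\theta_0)\lesssim\delta$.

In case (F), $\mathcal H\subset C^{3+\eta}$ for some $\eta>0$. Kolmogorov's criterion shows that $\theta'\in C^3(\bar{\mathcal O})$ almost surely, and Fernique's theorem gives the last bound. ∎

**Lemma 10.** Let $\zeta=JD/\sqrt N=\tau J^{d-\alpha}=o(\tau)$. With probability tending to one, for all $w\in H^\sigma$,
$$\big||Sw|^2-N\|w\|^2\big|\le\zeta N\|w\|_*^2,\qquad|\langle\varepsilon,Sw\rangle|\le CN\delta\|w\|_*. \tag{14}$$

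*Proof.* The Gagliardo–Nirenberg inequality gives $\|w\|_\infty^2\lesssim D\|w\|_*^2$. So evaluation at $x$ has a representer $k_x$ in $(H^\sigma,\|\cdot\|_*)$ with $\|k_x\|_*^2\lesssim D$. By independence,
$$\mathbb E\Big\|\frac1N\sum_ik_{X_i}\otimes k_{X_i}-\mathbb E\,k_{X_1}\otimes k_{X_1}\Big\|_{HS}^2\lesssim\frac{D^2}N .$$
Markov's inequality proves the first bound.

Given such a design, $\|\sum_i\varepsilon_ik_{X_i}\|_*$ has mean $O(\sqrt{ND})$ and is $\sqrt{2N}$-Lipschitz in $\varepsilon$. Since $\sqrt{ND}=N\delta$ and $D\to\infty$, Gaussian concentration proves the second bound. ∎

Injectivity of $I$ follows from Lemma 5(i). The bound $D_N\lesssim D$ follows from (12) and $\|w\|_\infty^2\lesssim D\|w\|_*^2$. Condition (L4) follows from (12) and (14).

For the other conditions we work on the event where (14) holds and $|\varepsilon|^2\le2N$. We take
$$\Omega_N=\{\theta:\mathfrak n(h)\le K'\delta\},$$
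with a large constant $K'$ chosen in Steps 4 and 5. Write
$$\Lambda(\theta)=\exp\big(\langle\varepsilon,Sw_\theta\rangle-|Sw_\theta|^2/2\big)$$
for the likelihood ratio.

### Step 1: the normalising constant

If $\mathfrak e(h)\le C\delta$, then $\mathfrak n(h)\lesssim\delta$ and $\|h\|_\sigma\lesssim\kappa\to0$. Lemma 6 and (14) give $\Lambda(\theta)\ge e^{-CD}$. By Lemma 9,
$$\int\Lambda\,d\Pi_N\ge e^{-C_1D}. \tag{15}$$
This implies (L3).

### Step 2: a single test

Let $U_N=N^{-1}\sum_ie^{-(Y_i-u_0(X_i))^2/2}$. Then
$$\mathbb E_\theta U_N=2^{-1/2}\int e^{-w_\theta^2/4}\le2^{-1/2}-\mathfrak d(\theta)/8 .$$
Let $E_N=\{U_N\ge2^{-1/2}-K\delta/16\}$. By Hoeffding's inequality, $P_{\theta_0}(E_N)\to1$, and $P_\theta(E_N)\le e^{-cK^2D}$ whenever $\mathfrak d(\theta)>K\delta$.

Let $\mathcal T_N$ be the set where $\mathfrak d(\theta)\le K\delta$ and $\mathfrak s(h)\le K\delta$. In case (F), require also $\|h\|_{C^3}\le K\sqrt D$. By Lemma 9 we can fix $K$ so large that
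$$\mathbb E_{\theta_0}\Big[1_{E_N}\int_{\mathcal T_N^c}\Lambda\,d\Pi_N\Big]=\int_{\mathcal T_N^c}P_\theta(E_N)\,d\Pi_N\le e^{-(C_1+2)D}.$$
By Markov's inequality and (15), $\pi_N(\mathcal T_N^c)\le e^{-D}$ with probability tending to one.

### Step 3: $\|h\|_\sigma\to0$ uniformly on $\mathcal T_N$

First, $\|h\|_\infty$ is bounded on $\mathcal T_N$. In case (R), $\|h\|_\sigma\lesssim J^{\alpha+1}\mathfrak s(h)\le K$. In case (F), if $\|h\|_\infty\ge1$, Lemma 8 gives $\delta\gtrsim D^{-1-d/4}$. This is impossible for large $N$, because
$$\delta D^{1+d/4}=J^{d(d+6)/4-\alpha-1}\to0 .$$

So $a$ is bounded above and away from zero on $\mathcal T_N$, and $\|w_\theta\|_\infty\lesssim1$ by [GT, Theorem 8.16]. Hence $\|w_\theta\|^2\lesssim\mathfrak d(\theta)\lesssim\delta$. By Lemma 5(ii), we may apply (11) with $r=C\sqrt\delta$ and $\lambda=\sqrt\ell$. Together with (3), this gives
$$\|h\|_\sigma\lesssim\sqrt\kappa+\sqrt{M\kappa}\to0 .$$

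### Step 4: the posterior mass of $\Omega_N$

Let $\theta\in\mathcal T_N\setminus\Omega_N$. If $K'$ is large compared with $K$, (12) gives $\|Ih\|\ge c\,\mathfrak n(h)$, with $c$ independent of $K'$. By Step 3 and Lemma 6, $\|w_\theta-Ih\|_*=o(\mathfrak n(h))$ uniformly. So for large $K'$, (14) gives
$$\log\Lambda(\theta)\le CN\delta\,\mathfrak n(h)-cN\mathfrak n(h)^2\le-(C_1+1)D .$$
With (15) and Step 2, we obtain $\pi_N(\Omega_N^c)\le2e^{-D}$.

### Step 5: the Gaussian mass of $\Omega_N$

By (14), (12) and (L4), $|Z|_X\lesssim\sqrt D$. By (2), $|\mathbf b|_X\lesssim\sqrt D$. Hence $\mathfrak n(\hat\theta-\theta_0)\lesssim\delta$.

The covariance of $W$ is dominated by that of the prior. Anderson's inequality and Lemma 9 give $P(\mathfrak e(W)\le C\delta\mid X)\ge e^{-CD}$. Borell's inequality with $t$ a large multiple of $\sqrt D$, together with (12), gives $\Gamma_N(\Omega_N^c)\le e^{-D}$ for large $K'$.

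Since $D$ is a positive power of $N$, (L2) holds.

### Step 6: the Lipschitz bound

For $\theta\in\Omega_N$ and $v\in\mathcal H$,
$$\partial_vR_N(\theta)=\big\langle Sw_\theta-\varepsilon,\ S(G'(\theta)v-Iv)\big\rangle+\big\langle S(w_\theta-Ih),\ SIv\big\rangle .$$
By Lemma 6 and (8),
$$\|w_\theta\|_*\lesssim\delta,\qquad\|w_\theta-Ih\|_*\lesssim\kappa\delta,\qquad\|G'(\theta)v-Iv\|_*\lesssim\kappa\,\mathfrak n(v).$$
By (14), (12) and (L4),
$$|\partial_vR_N(\theta)|\lesssim N\delta\kappa\,\mathfrak n(v)\lesssim\sqrt D\,\kappa\,|v|_X .$$
The set $\Omega_N$ is convex, so (L1) holds with $L_N=C\sqrt D\kappa=C\tau J^{d-\nu}$.

Finally, Theorem 1(a) and Step 5 give $\mathfrak n(\bar\theta-\theta_0)\lesssim\delta$. The statement about $H^s$ balls follows from (8), because $\ell^{s+2}\delta=M\ell^{s-\alpha}$. ∎

## 6. Proof of Theorem 3

We prove (iii) first, since (i) uses it.

**(iii)** Choose an orthonormal basis $(e_j)$ of $\mathcal H$ with $Ie_j=\sqrt{x_j}\,f_j$, where $x_j\downarrow0$ and the $f_j$ are orthonormal in $L^2$. With $n=N\tau^2$,
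$$m(n)=\sum_j\frac{\Psi(e_j)^2}{1+nx_j},\qquad\frac{t_N^2}{s_N^2}=-\frac{nm'(n)}{m(n)} .$$
By Theorem 1(c), the coverage has the stated limit exactly when this ratio tends to $\rho$ along $n=N\tau^2$.

Suppose it does. Multiplying $n$ by $1+o(1)$ multiplies $m$ and $m'$ by $1+o(1)$, so the limit holds along all real $n$. Integration then gives $m(\lambda n)/m(n)\to\lambda^{-\rho}$ for each $\lambda>0$.

Conversely, suppose $m$ is regularly varying of index $-\rho$. By convexity, $m(\lambda n)-m(n)\ge(\lambda-1)nm'(n)$. Divide by $m(n)$, let $n\to\infty$, and then let $\lambda\to1$ from each side. This shows that the ratio tends to $\rho$.

For the example, note that $I$ extends to a bounded map $L^2\to H^1_0$. It is therefore compact on $L^2$, and $\|I^*f_j\|\to0$. Choose indices $j_k$ with $\|I^*f_{j_k}\|\le2^{-k}$ and $x_{j_{k+1}}\le x_{j_k}/2$. For $\Psi=\langle\,\cdot\,,\sum_kI^*f_{j_k}\rangle$,
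$$nm(n)=\sum_k\frac{nx_{j_k}}{1+nx_{j_k}}\to\infty,\qquad n\,(nm(n))'=\sum_k\frac{nx_{j_k}}{(1+nx_{j_k})^2}=O(1).$$
So $nm(n)$ is slowly varying and tends to infinity.

**(i)** Let $\theta_0\in\mathcal H$. Theorem 1(d) gives $B_N\to0$, and Theorem 1(b) with rank one gives the lower bound $1-\gamma$. By (iii), the functional $\langle I\,\cdot\,,f_1\rangle$ attains it in the limit.

Let $\theta_0\notin\mathcal H$. Then there are $\Psi_k\in\mathbb B^*$ with $\Psi_k(\theta_0)=1$ and prior variance tending to zero. For fixed data, the posterior has a bounded density with respect to the prior. So $\Psi_k(\bar\theta)\to0$ and $r_N(|\Psi_k|)\to0$ as $k\to\infty$. By dominated convergence, $\inf_k\operatorname{cov}_N(\Psi_k)=0$ for every $N$.

**(ii)** We may assume $\beta\le2\alpha$. If $|v|_N\le1$, then $\|v\|_{\mathcal H}\le\tau$, and $\|v\|\lesssim\ell^2N^{-1/2}=\tau\ell^{-\alpha}$ by (12). Hölder's inequality in the eigenbasis of $\mathcal C$ gives
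$$|\langle\theta_0,v\rangle_{\mathcal H}|\lesssim\|v\|^{\beta/\alpha-1}\|v\|_{\mathcal H}^{2-\beta/\alpha}\lesssim\tau\ell^{\alpha-\beta}.$$
Hence $B_N\lesssim J^{d/2}\ell^{\alpha-\beta}\to0$.

**(iv)** This is the modulus-of-continuity argument of [Do]. Put $\theta_1=\theta_0+r\psi_N/s_N$. Then $\|\theta_1-\theta_0\|_{\mathcal H}\le r$ and $\Psi(\theta_1-\theta_0)=rs_N$. By (12), (8) and Lemma 6,
$$KL(P_{\theta_0},P_{\theta_1})=\tfrac N2\|w_{\theta_1}\|^2\le Cr^2$$
for large $N$, uniformly in $\Psi$. By the Bretagnolle–Huber inequality, the two error probabilities of any test between $\theta_0$ and $\theta_1$ sum to at least $\frac12e^{-Cr^2}$. Apply this to the test that selects the value $\Psi(\theta_i)$ nearer to $\widehat\Psi$. ∎

## 7. A bound on the size of the remainder is not enough

The hypotheses of [BP, Theorem 3.2] are the following, where $\delta$ is a contraction rate.

* $G$ is differentiable, and bounded and Lipschitz on balls.
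* The prior gives mass at least $e^{-AN\delta^2}$ to $\{\|w_\theta\|\le\delta\}$.
* There are shrinking sets $\Theta_N$ with $\pi_N(\Theta_N^c)\le e^{-bN\delta^2}$, for some $b>A+2$.
* The remainder of the local quadratic expansion is $o_P(N\delta^2)$ on $\Theta_N$.
* Shifting $\Theta_N$ by $t\psi_N/s_N$ changes its linearised posterior mass by a relative amount at most $e^{-cN\delta^2}$.
* $b_N/s_N\to0$.

Their linearised posterior uses $N\|Ih\|^2$ in place of $|SIh|^2$.

**Proposition 11.** These hypotheses can all hold while the coverage tends to zero.

The mechanism is the posterior bias of nonlinear functionals, as in [CR].

*Proof.* On $(0,1)$, let $(e_j)_{j\ge1}$ be the cosine basis, with $e_1=1$. Take the fixed prior $\sum_jj^{-5/4}g_je_j$. It lives on $\{\sum j^{5/4}\theta_j^2<\infty\}\subset C[0,1]$. Let $P$ be the orthogonal projection onto $e_1^\perp$, and put
$$G(\theta)=\theta+\|P\theta\|^{3/2}e_1,\qquad\theta_0=0,\qquad\Psi(\theta)=\theta_1 .$$
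The map $G$ is injective, $C^1$, and bounded and Lipschitz on balls. Here $I$ is the identity, $b_N=0$, $s_N=(N+1)^{-1/2}$ and $\psi_N/s_N=s_Ne_1$.

Now let $D=N^{2/5}$, $\delta=\sqrt{D/N}=N^{-3/10}$, and
$$\|\theta\|_*^2=\sum_j\big(1+(j/D)^{5/4}\big)\theta_j^2,\qquad\Theta_N=\{\|\theta\|_*\le K\delta\}.$$
The prior mass condition follows as in Lemma 9, by splitting the series at a large multiple of $D$. We have $\|w\|_\infty^2\lesssim D\|w\|_*^2$ and $D^2/N\to0$, so the proof of Lemma 10 gives (14) with some $\zeta\to0$. On that event, the remainder on $\Theta_N$ is
$$O(N\delta^{5/2}+\zeta N\delta^2)=o(N\delta^2).$$

Both linearised posteriors are Gaussian. Their squared Cameron–Martin norms are equivalent to
$$|v|_N^2=N\sum_j\big(1+(j/D)^{5/2}\big)v_j^2\gtrsim N\|v\|_*^2 .$$
By (14), their means have $\|\cdot\|_*$-norm $O(\delta)$. Summing variances shows that their centred parts satisfy $\mathbb E\|W\|_*^2\asymp\mathbb E\|PW\|^2\asymp\delta^2$. By Gaussian concentration, both give mass at least $1-e^{-cK^2D}$ to $\frac12\Theta_N$. This set lies in $\Theta_N-ts_Ne_1$ for large $N$, which proves the shift condition.

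Put $\mu=G(\theta)$ and $q=\|P\mu\|^{3/2}$, so that $\theta=\mu-qe_1$. The true posterior law of $\mu$ has $\Gamma_N$-density proportional to
$$e^{\mu_1q-q^2/2}\le e^{\mu_1^2/2}.$$
This function tends to $1$ in $\Gamma_N$-probability and has bounded fourth moment, so it tends to $1$ in $L^2(\Gamma_N)$. By Cauchy–Schwarz, $\pi_N(\Theta_N^c)\le e^{-c'K^2D}$. So all the hypotheses hold for large $K$.

Under $\Gamma_N$, the norm $\|P\mu\|$ has mean $r\asymp\delta$ and sub-Gaussian fluctuations of order $N^{-1/2}$. By (2), the coordinate $\mu_1$ has mean $O_P(N^{-1/2})$, and its variance is $O(1/N)$. By Cauchy–Schwarz again,
$$\int(\theta_1+r^{3/2})^2\,d\pi_N=O_P(1/N).$$
The credible interval therefore lies within $O_P(N^{-1/2})$ of $-r^{3/2}$. Since $r^{3/2}\asymp N^{-9/20}$, it misses $\Psi(\theta_0)=0$ with probability tending to one. ∎
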